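# A background average effective action that is gauge independent on shell

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the regulator acts on the Faddeev–Popov fields, the background average effective action depends on the gauge fixing even on shell. We remove this dependence without giving up the quadratic regulator. A generic bosonic gauge theory is extended by auxiliary fields that integrate to unity and carry a gauge invariant quadratic form. The resulting action obeys the exact Wetterich equation and the unmodified Slavnov–Taylor identity. Its on-shell value is independent of the gauge fixing and of the background, at every scale and loop order, while the physical modes are regulated in the usual way. One construction reproduces the exponential regulator of Reuter and Wetterich. A second covers rational regulator functions with finitely many local fields.

## 1. Introduction

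The functional renormalization group (FRG) owes much of its usefulness to the one-loop form of the Wetterich equation [1], which holds because the regulator action is quadratic in the fields. In gauge theories it is usually combined with the background field method, following Reuter and Wetterich [2].

Lavrov, dos Reis, de Paula Netto and Shapiro [3] studied this formalism for a generic gauge theory. They found that a wide class of regulators preserves the background symmetry, but that the average effective action depends on the gauge fixing on shell. This extended the result of [4] and was developed further in [5]. The known gauge independent alternative [4] treats the regulator terms as composite operators whose sources vanish on shell. As noted in [3], it comes with no method of calculation.

Several other approaches address the problem. The closest to ours is the BRST invariant flow of Asnafi, Gies and Zambelli [6], which has a one-loop form and a standard master equation. Its regulator belongs to the gauge-fixing sector, so the scale $k$ enters as a gauge parameter. Geometrical flows [7] regulate physical modes, but use nonlocal variables and a base point whose Nielsen identity is modified. Nonlinear splittings have been used to keep the splitting identity unmodified [8]. One may also let the regulator depend on the mean field [9], which in general adds terms to the flow [10], or supplement the flow with a running field redefinition [11]. There are also manifestly invariant flows for Wilson actions [12], and on-shell and proper-time schemes [13].

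Here we construct an average effective action with all of the following properties.

1. It obeys the exact Wetterich equation, with a regulator matrix that depends on no field, not even the background.
2. It has the background symmetry and satisfies the unmodified Slavnov–Taylor identity.
3. On shell, in the sense of [3], it is independent of the gauge fixing and of the background for every $k$, to all loop orders.
4. The kinetic operator $z$ of the physical modes is replaced by $z+R_k(z)$, with a prescribed mass-like function $R_k$.

We know of no earlier scheme that combines these properties. The idea is to regulate auxiliary fields which transform homogeneously and are tied to the gauge field by $k$-independent constraints. We borrow the local formulation of the gradient flow from Lüscher and Weisz [14], and the localization of nonlocal operators by quartets from [15]. Our second construction is related to the correspondence between gauges and dressed fields [7,16].

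Sec. 2 fixes the setting and lists the conditions on the auxiliary sector. Sec. 3 derives properties 1–3 from these conditions, and Secs. 4 and 5 show in two ways that they can be met. Sec. 6 evaluates the on-shell action, and Sec. 7 contains the conclusions. We use condensed notation and Euclidean signature. Commuting Lagrange multipliers are integrated along the imaginary axis, and constant normalization factors are dropped.

## 2. Background field formalism with auxiliary fields

Let $S_0(A)$ be an action for commuting fields, invariant under $\delta A=D(A)\xi$ with commuting parameters $\xi$. As in [3], the generators $D(A)$ are affine in $A$ and form a closed algebra with constant structure coefficients. We also need invariant scalar products $(\cdot,\cdot)$ on field variations and on gauge parameters. Until the end of Sec. 5 these are constant and positive, as in Yang–Mills theory with scalars.

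A field is called a *vector* if it transforms like the difference of two configurations, and a *scalar* if it lies in the adjoint representation. Both laws are homogeneous. Since gauge transformations are affine isometries, the objects

$$E=S_0',\qquad H=S_0'',\qquad \mathcal N=D^\dagger D,\qquad \Delta=H+DD^\dagger \tag{1}$$

are covariant. In Yang–Mills theory $\Delta$ and $\mathcal N$ are the operators $D_T$ and $D_S$ of [3].

We expand about a solution $A_*$ of $E=0$ at which $\Delta$ and $\mathcal N$ are strictly positive. Examples on compact spaces are flat connections with irreducible 't Hooft twist and rigid irreducible instantons. Gauge invariance gives $D^\dagger E=0$ identically, and differentiation at $A_*$ gives $D^\dagger H=0=HD$. With $P=1-D\mathcal N^{-1}D^\dagger$ it follows that, at $A_*$,

$$H=\Delta P=P\Delta,\qquad \Delta D=D\mathcal N,\qquad \operatorname{Tr}f(\Delta)=\operatorname{Tr}Pf(\Delta)+\operatorname{Tr}f(\mathcal N). \tag{2}$$

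Functional integrals are understood in the loop expansion, with a gauge invariant ultraviolet regularization in which the BRST Jacobian is trivial, such as dimensional regularization.

Let $R_k(z)=k^2\rho(z/k^2)$ with $\rho\ge0$ and $\rho(0)=1$, and put $r_k(z)=R_k(z)/z$. An *invariant extension* with regulator function $R_k$ consists of homogeneously transforming fields $\varphi$ and two gauge invariant actions, subject to three conditions.

**(a)** The action $S_{\rm aux}(A,\varphi)$ does not depend on $k$ or on a background, and $\int d\varphi\,e^{-S_{\rm aux}/\hbar}=1$.

**(b)** The regulator action is $S_k=\frac12\varphi\,\mathcal R_k\,\varphi$, where $\mathcal R_k$ is field independent and vanishes for $k\to0$.

**(c)** At $A=A_*$ the sum $S_{\rm aux}+S_k$ has a nondegenerate stationary point $\varphi=0$, and

$$\int d\varphi\,e^{-(S_{\rm aux}+S_k)/\hbar}=e^{-V_k(A)/\hbar-\Omega_k(A)}, \tag{3}$$

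where

$$V_k(A_*+a)=\tfrac12\big(a,R_k(\Delta)Pa\big)+O(a^3),\qquad \Omega_k(A_*)=-\tfrac12\operatorname{Tr}\ln\big[1+r_k(\mathcal N)\big]. \tag{4}$$

Condition (a) says that the theory is unchanged at $k=0$. The first equation in (4) is property 4. The second regulates the volume $\det^{1/2}\mathcal N$ of the gauge orbits, and Sec. 6 shows why this is needed.

To quantize, write $A=\mathcal B+a$ and let $\phi^I$ stand for $a,\varphi,B,C,\bar C$. The BRST operator $\hat s$ acts from the right. On $A$ and $\varphi$ it is a gauge transformation with parameter $C$, and on $B,C,\bar C$ it is the usual one. It is nilpotent because $\varphi$ carries a representation of the gauge algebra. The full action is

$$\Sigma_k=S_0(A)+S_{\rm aux}(A,\varphi)+S_k(\varphi)+\Psi\hat s,\qquad \Sigma_k\hat s=0. \tag{5}$$

An example of the gauge-fixing functional is $\Psi=(\bar C,F(\mathcal B)a-\frac\alpha2B)$. The Landau–DeWitt gauge has $F=D^\dagger(\mathcal B)$ and $\alpha=0$. We admit every $\Psi$ that can be reached from it continuously while keeping the Hessian nondegenerate.

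## 3. Background average effective action

Define

$$e^{W_k/\hbar}=\int d\phi\,\exp\Big\{-\frac1\hbar\big[\Sigma_k+\phi_I^*(\phi^I\hat s)-J_I\phi^I\big]\Big\},\qquad \Gamma_k=J_I\Phi^I-W_k, \tag{6}$$

where $\Phi=\langle\phi\rangle$, so that $\delta_r\Gamma_k/\delta\Phi^I=J_I$. As in [3], $\Gamma_k$ is the full Legendre transform, and the mass shell is $\delta\Gamma_k/\delta\Phi=0$.

Only $S_k$ depends on $k$, so $k\partial_k\Gamma_k=\langle k\partial_kS_k\rangle$. The connected two-point function is $\hbar(\Gamma_k'')^{-1}$. By (b), the functional $\bar\Gamma_k=\Gamma_k-S_k(\Phi)$ therefore obeys

$$k\partial_k\bar\Gamma_k=\frac\hbar2\operatorname{sTr}\Big[k\partial_k\mathcal R_k\,\big(\bar\Gamma_k''+\mathcal R_k\big)^{-1}\Big]. \tag{7}$$

This is the Wetterich equation, with no additional terms.

Next, transform $\mathcal B$ as a gauge field and rotate all the $\phi^I$ homogeneously. The first three terms of (5) are invariant, and so is the last if $\Psi$ is invariant. The change of integration variables is linear, so $\Gamma_k$ and $\bar\Gamma_k$ have the background symmetry.

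Let $e^{\mathcal X}$ denote the integrand of (6). By (5) and nilpotency, $\mathcal X\hat s=J_I(\phi^I\hat s)/\hbar$. The identity $\int d\phi\,(e^{\mathcal X})\hat s=0$ then gives

$$\frac{\delta_r\Gamma_k}{\delta\Phi^I}\,\frac{\delta_l\Gamma_k}{\delta\phi_I^*}=0. \tag{8}$$

The regulator term that modifies this identity in [3] comes from $S_k\hat s$, which now vanishes.

A variation of the gauge fixing gives $\delta\Gamma_k=\langle\delta\Psi\hat s\rangle$. Since $\delta\Psi$ is odd,

$$0=\int d\phi\,\big(e^{\mathcal X}\delta\Psi\big)\hat s=\int d\phi\,e^{\mathcal X}\Big[\delta\Psi\hat s-\frac1\hbar J_I(\phi^I\hat s)\,\delta\Psi\Big].$$

Hence

$$\delta\Gamma_k=\frac1\hbar\,\frac{\delta_r\Gamma_k}{\delta\Phi^I}\,\big\langle(\phi^I\hat s)\,\delta\Psi\big\rangle . \tag{9}$$

The same equation controls the background dependence. Take the total field $A$ as integration variable and its mean value as the argument of $\Gamma_k$. Then $\mathcal B$ occurs only in $\Psi$, so a variation of $\mathcal B$ is a particular $\delta\Psi$.

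Along a family of gauges or backgrounds, the shift of the stationary point does not affect the stationary value to first order, and the explicit variation (9) vanishes there. We conclude:

*For every invariant extension and every $k$, the on-shell value*

$$\Gamma_k^{\rm on}=-W_k\big|_{J=\phi^*=0} \tag{10}$$

*is independent of the gauge fixing and of the background field, to all loop orders.*

The same holds for on-shell expectation values of gauge invariant operators, as one sees by adding them to the action with sources.

The choice of mass shell matters. At a stationary point of $\bar\Gamma_k$ the source is $\mathcal R_k\langle\varphi\rangle$, and (9) need not vanish unless this source does. In both constructions below the tree-level stationary point has $\varphi=0$. The stationary values of $\bar\Gamma_k$ and $\Gamma_k$ thus agree through one loop. Beyond that order our statement concerns $\Gamma_k$, the functional considered in [3].

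It remains to show that invariant extensions exist.

## 4. Regulator action from the gradient flow

Let $m(x)$ be nondecreasing, equal to zero near $x=0$, and such that $m(x)/x\to2$ at infinity. Put

$$d\mu_k(t)=d\,m(k^2t),\qquad R_k(z)=z\int_0^\infty e^{-2tz}\,d\mu_k(t)=2z^2\int_0^\infty m(k^2t)\,e^{-2tz}\,dt. \tag{11}$$

Then $R_k(0^+)=k^2$, and $R_k$ decays exponentially at large $z$. The choice $m(x)=\lfloor2x\rfloor$ gives

$$R_k(z)=z\sum_{n\ge1}e^{-nz/k^2}=\frac{z\,e^{-z/k^2}}{1-e^{-z/k^2}}, \tag{12}$$

which is the function used in [2,3]. If $m$ has jumps, $k$-derivatives of $\mu_k$ are distributions in $t$.

Introduce vectors $X_t$ and $L_t$ for $t>0$, and set

$$A_t=A+\int_0^tX_\tau\,d\tau .$$

Each $A_t$ transforms like $A$. Introduce also a multiplet $\eta_t$, $t\ge0$, made of a real commuting scalar $\zeta_t$ and anticommuting scalars $\theta_t,\bar\theta_t$, with $(\eta,\eta)=(\zeta,\zeta)+2(\bar\theta,\theta)$. Its multipliers are denoted by $\lambda_t$. We take

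$$S_{\rm aux}=\tfrac12(\eta_0,\eta_0)+\int_0^\infty dt\,\Big[\big(L_t,X_t+E(A_t)\big)+\big(\lambda_t,\partial_t\eta_t+\mathcal N(A_t)\eta_t\big)\Big], \tag{13}$$

$$S_k=\int_0^\infty dt\;m(k^2t)\,(X_t,X_t)+\tfrac12\int_0^\infty d\mu_k(t)\,(\eta_t,\eta_t). \tag{14}$$

Both actions are gauge invariant, and (14) satisfies (b).

The integral over the auxiliary fields is defined as a limit of forward differences in $t$. Every such discretization is gauge invariant. Each constraint fixes a new variable in terms of earlier ones, so the Jacobian is triangular with unit diagonal. The multipliers impose

$$\partial_tA_t=X_t=-E(A_t),\qquad \eta_t=U_t\eta_0,\qquad \partial_tU_t=-\mathcal N(A_t)U_t,\quad U_0=1 .$$

Without $S_k$, the remaining integral over $\eta_0$ is a constant, which proves (a).

With $S_k$, put $K_k=\int d\mu_k(t)\,U_t^\dagger U_t$. The field $\zeta_0$ gives $\det^{-1/2}(1+K_k)$, and the pair $\theta_0,\bar\theta_0$ gives $\det(1+K_k)$. Using $\partial_tS_0(A_t)=-(X_t,X_t)$, we obtain (3) with

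$$V_k(A)=\int_0^\infty d\mu_k(t)\,\big[S_0(A_t)-S_0(A_\infty)\big],\qquad \Omega_k(A)=-\tfrac12\operatorname{Tr}\ln(1+K_k). \tag{15}$$

We must check that the integrals converge at large $t$. Since $D^\dagger E=0$,

$$\partial_tX_t=-H(A_t)X_t=-\Delta(A_t)X_t .$$

Expand in powers of a smooth variation $a=A-A_*$. The zeroth-order coefficient of $X_t$ vanishes. At order $n$, the expression $(\partial_t+\Delta(A_*))X_t^{(n)}$ is a sum of terms, each containing a lower coefficient $X_t^{(j)}$ multiplied by lower coefficients of $A_t$. Positivity of $\Delta(A_*)$ shows by induction that all coefficients of $X_t$ decay exponentially, in every Sobolev norm, and that those of $A_t$ stay bounded. The same argument applies to $U_t$, with $\mathcal N$ in place of $\Delta$. As $m$ grows linearly, every Taylor coefficient of $V_k$ and $K_k$ is a convergent integral.

At first order, (2) gives $X_t=-\Delta e^{-t\Delta}Pa$. Substituting this in the first term of (14) and using (11) yields the first equation in (4). At $a=0$ we have $U_t=e^{-t\mathcal N}$, so $K_k=r_k(\mathcal N)$, which is the second. The stationary point $\varphi=0$ is nondegenerate because the linearized constraints have unique solutions and $1+K_k>0$. Thus:

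*Every regulator function of the form (11), in particular (12), has an invariant extension.*

No gauge condition enters (15). On a lattice the gradient flow exists for all configurations [14]. If the flow-time integrals are stopped at a large finite time, the same formulas define a smooth positive gauge invariant weight on the whole configuration space. This regulator is therefore free of Gribov ambiguities.

## 5. Regulator action with finitely many local fields

Now let $\rho$ be rational, vanishing at infinity and without poles for $x\ge0$. Using the companion matrix of its denominator, we can write

$$\rho(x)=c^T(x+M)^{-1}b \tag{16}$$

with a constant matrix $M$ and constant columns $b,c$, such that $x+M$ is invertible for $x\ge0$. An example is $\rho(x)=(1+x)^{-n}$.

For a covariant equation $\mathcal E(v)=0$ define the quartet action

$$[\mathcal E]_v=(\bar v,\mathcal E)+\Big(\bar\omega,\frac{\partial\mathcal E}{\partial v}\,\omega\Big). \tag{17}$$

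Here $\bar v$ has the statistics of $v$, and $\omega,\bar\omega$ have the opposite statistics. If $\partial\mathcal E/\partial v$ is invertible, integration over these four fields sets $v$ equal to the solution. The weight is one, because the determinants cancel.

Given covariant fields $u',u$ and a covariant positive operator $\mathcal O$, take a new multiplet $v$ and form

$$\mathcal C(u',\mathcal O,u)=\big[(\mathcal O+k^2M)v-k^2b\,u\big]_v+k^2(u',c^Tv). \tag{18}$$

Integrating over the quartet gives $v=(\mathcal O/k^2+M)^{-1}b\,u$, and so replaces $\mathcal C$ by $(u',R_k(\mathcal O)u)$. All the $k$-dependent terms in (18) are $k^2$ times scalar products of two fields, with constant coefficients.

Introduce a vector $Y$, put $\bar A=A-Y$, and define

$$\mathcal E=E(\bar A)-D(\bar A)D^\dagger(\bar A)Y,\qquad \mathcal M=D^\dagger(\bar A)D(A). \tag{19}$$

A bar on $\Delta$ or $\mathcal N$ will mean evaluation at $\bar A$. We add commuting scalars $u,\bar u,\zeta,\zeta'$, where $\bar u$ is a multiplier, and anticommuting scalars $\theta,\bar\theta,\theta',\bar\theta'$. The action is

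$$\begin{aligned}
S_{\rm aux}+S_k={}&[\mathcal E]_Y+\mathcal C(\tfrac12Y,\bar\Delta,Y)\\
&+(\bar u,\mathcal Mu)+(\bar\theta,\mathcal M\theta)+\mathcal C(\bar\theta,\bar{\mathcal N},\theta)\\
&+\tfrac12(\zeta,\bar{\mathcal N}\zeta)+\tfrac12(\zeta',\bar{\mathcal N}\zeta')+(\bar\theta',\bar{\mathcal N}\theta')+\mathcal C(\tfrac12\zeta,\bar{\mathcal N},\zeta),
\end{aligned} \tag{20}$$

where $S_k$ is the part proportional to $k^2$. Every term is gauge invariant, and (b) holds. In four-dimensional Yang–Mills theory, (20) is a local polynomial of dimension four in fields of dimension one, and $\mathcal R_k$ is a constant mass matrix.

Integrate first over the quartets in the three terms $\mathcal C$, then over the scalars, and finally over the quartet of $Y$. Near $A=A_*$, $Y=0$ we have $\mathcal E=Ha-\Delta Y+\dots$. The constraint therefore has a unique perturbative solution $Y(A)=Pa+O(a^2)$. The result is (3) with

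$$V_k=\tfrac12\big(Y,R_k(\bar\Delta)Y\big),\qquad e^{-\Omega_k}=\frac{\det\big[\mathcal M+R_k(\bar{\mathcal N})\big]}{\det\mathcal M\;\det^{1/2}\big[1+r_k(\bar{\mathcal N})\big]}. \tag{21}$$

For $k=0$ the weight equals one, which is (a). At $A_*$ we have $\mathcal M=\mathcal N$, so (4) holds. All the operators inverted above are nondegenerate, which completes (c).

This extension can be evaluated to all orders. By Sec. 3 we may choose the Landau–DeWitt gauge with $\mathcal B=A_*$, so that $D^\dagger(A_*)a=0$. Then $Y=a$ and $\bar A=A_*$ solve $\mathcal E=0$ exactly, and by uniqueness this is the solution. The operator $\mathcal M$ becomes the Faddeev–Popov operator, whose determinant cancels the factor $\det\mathcal M$ in (21). We find

$$e^{-\Gamma_k^{\rm on}/\hbar}=\int da\;\delta(D^\dagger a)\,\frac{\det\big[D^\dagger D(A_*+a)+R_k(\mathcal N)\big]}{\det^{1/2}\big[1+r_k(\mathcal N)\big]}\;e^{-\left[S_0(A_*+a)+\frac12(a,R_k(\Delta)a)\right]/\hbar}, \tag{22}$$

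where operators without an argument are taken at $A_*$. This is the standard regulated functional of [2,3] in the Landau–DeWitt gauge. The denominator is the $a$-independent factor left by the regulated longitudinal modes when that gauge is reached as a limit. Thus:

*Every rational regulator function (16) has an invariant extension with finitely many local fields. Its on-shell action, in any gauge and for any background, equals (22) to all loop orders.*

In particular, the massless auxiliary determinants cancel exactly, and $\Gamma_k^{\rm on}$ can be computed at any order with the usual regulated Feynman rules.

In this section positivity served only to ensure invertibility. Constant scalar products are not essential either. Suppose they are given by an invariant metric $\gamma$, which we evaluate at $\bar A$ and use to raise the indices in (1). Replace each product $(u,v)$ in $S_k$ by $\tilde u_iv^i$, and add $\ell^i(\tilde u_i-\gamma_{ij}u^j)$ to $S_{\rm aux}$. The new constraint has unit Jacobian, and the pairing $\tilde u_iv^i$ is both invariant and field independent. Eqs. (7)–(9) and (22) therefore also hold for metric gravity, about any solution at which the operators inverted above are nondegenerate. The conformal mode is then treated in the usual formal way.

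## 6. On-shell background average effective action

We first compute the one-loop term for an arbitrary invariant extension, keeping $F$ and $\alpha$ general as a check of Sec. 3. Take $\mathcal B=A_*$ and decompose $a=a_\perp+D\xi$ with $Pa_\perp=a_\perp$. The measure acquires the factor $\det^{1/2}\mathcal N$.

By (2) and (4), the quadratic part of $S_0+V_k$ is $\frac12(a_\perp,[\Delta+R_k(\Delta)]a_\perp)$. The variable $\xi$ occurs only in $(B,Fa_\perp+FD\xi)$. Its integral sets $B=0$, which removes $\alpha$, and leaves $\det^{-1}(FD)$, which cancels the ghost determinant. What remains is

$$\Gamma_k^{(1)}=\tfrac12\operatorname{Tr}P\ln\big[\Delta+R_k(\Delta)\big]-\tfrac12\operatorname{Tr}\ln\mathcal N+\Omega_k(A_*).$$

Using (2) and (4) once more,

$$\Gamma_k^{(1)}=\tfrac12\operatorname{Tr}\ln\big[\Delta+R_k(\Delta)\big]-\operatorname{Tr}\ln\big[\mathcal N+R_k(\mathcal N)\big]. \tag{23}$$

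In the standard formalism this expression arises in the background Feynman gauge. Here it is the result in every gauge.

For pure Yang–Mills theory in four dimensions, let $\rho$ be smooth at the origin and decay fast enough for the following traces to converge:

$$k\partial_k\Gamma_k^{(1)}=\tfrac12\operatorname{Tr}f(\Delta/k^2)-\operatorname{Tr}f(\mathcal N/k^2),\qquad f(x)=\frac{2(\rho-x\rho')}{x+\rho}.$$

The term of order $k^0$ in each trace is $f(0)=2$ times the heat-kernel coefficient $B_4$. The parts of these coefficients that depend on the gauge field are [17]

$$B_4(\Delta)=\tfrac53\,\mathcal I,\qquad B_4(\mathcal N)=-\tfrac1{12}\,\mathcal I,\qquad \mathcal I=\frac{C_A}{16\pi^2}\int\mathcal F^a_{\mu\nu}\mathcal F^a_{\mu\nu},$$

where $\mathcal F$ is the field strength with the coupling absorbed. The flow thus contains $\frac{11}6\mathcal I$. Matching to $\int\mathcal F^2/4g_k^2$, with $\hbar=1$, gives

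$$k\partial_kg_k=-\frac{11}3\,\frac{C_A\,g_k^3}{16\pi^2}. \tag{24}$$

Without $\Omega_k$ the flow would contain $2(\frac56+\frac1{24})\mathcal I=\frac74\mathcal I$, and the coefficient in (24) would be $7/2$. A gauge invariant mass for the transverse modes is therefore not sufficient, because it leaves the orbit volume unregulated. A mismatch of the same size, $1/6$, is known from higher-derivative regularization [18].

Finally, we verify that all fluctuations decouple at large $k$. Let the numbers $n$ of field modes and $n_g$ of gauge modes be finite, which corresponds to taking $k$ above the ultraviolet cutoff. Then (23) equals $(n-2n_g)\ln k+o(1)$. In (22) all propagators are $O(k^{-2})$ and the vertices do not depend on $k$, so the higher loops tend to zero.

For the extension of Sec. 4, let $h(t)$ be a Taylor coefficient of $S_0(A_t)-S_0(A_\infty)$ or of $U_t^\dagger U_t$. Both $h$ and $h'$ decay exponentially, so dominated convergence gives

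$$k^{-2}\int h\,d\mu_k=-\int k^{-2}m(k^2t)\,h'(t)\,dt\;\longrightarrow\;2\int h\,dt .$$

All Taylor coefficients of $V_k/k^2$ and $K_k/k^2$ therefore converge. The limiting Hessian of $V_k/k^2$ is $P$, and the limit of $K_k(A_*)/k^2$ is the invertible operator $\mathcal N^{-1}$. In the Landau–DeWitt gauge the action for $a_\perp$ is thus $k^2$ times a functional with a nondegenerate limit. The derivatives of $\Omega_k$ and of the logarithm of the ghost determinant stay bounded. The loop parameter is consequently $\hbar/k^2$.

For both constructions, at each order in $\hbar$,

$$\Gamma_k^{\rm on}=S_0(A_*)+\hbar\,(n-2n_g)\ln k+o(1),\qquad k\to\infty . \tag{25}$$

Together with (a) and (b), this shows that the flow connects the classical action, up to a constant, with the full quantum action, and is gauge independent on shell at every intermediate scale.

## 7. Conclusions

The on-shell gauge dependence found in [3] is not forced by the Wetterich equation or by the quadratic form of the regulator. It comes from regulating a field that transforms inhomogeneously. When the regulator acts on suitable covariant auxiliary fields, the flow equation (7) holds together with the unmodified identities (8) and (9), and the physical modes still decouple. The scheme allows explicit calculations, through (23) at one loop and (22) at all orders.

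At finite $k$ the on-shell action still depends on the choice of regulator, as in a theory without gauge symmetry. Eq. (22) shows that the standard Landau–DeWitt flow about a classical solution gives the on-shell action for one such choice. Its values there are those of a local, BRST invariant and background independent flow.

Our derivations hold to all loop orders in the regularized theory of commuting fields, about a nondegenerate solution. We have not treated fermionic matter, collective coordinates, or the renormalization of off-shell vertices with auxiliary legs. A nonperturbative truncation will inherit the gauge independence only if it respects (8) and (9). These identities contain no explicit regulator term, so they can be imposed in the same form at every scale.
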